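\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mbA}{\mathbf{A}}
\newcommand{\mbU}{\mathbf{U}}
\newcommand{\BR}{\mathbf{B}_2^{\circ}(R)}
\newcommand{\Aff}{\mathbb{A}\mathrm{ff}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mfX}{\mathfrak{X}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Diag}{Diag}

\title[Finiteness lengths by elementary means]{The finiteness length of some soluble linear groups, by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring with unity. We give short proofs of two theorems that compare finiteness lengths of matrix groups over $R$ with that of the Borel subgroup of $\SL_2(R)$. The first is Santos Rego's upper bound for groups retracting onto a root subgroup extended by a torus. The second, due to Strebel and Santos Rego, determines which of Abels' groups $\mbA_n(R)$ are finitely presented. The proofs use no case analysis of root systems, no coset complexes and no $\Sigma$-invariants.
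\end{abstract}

\maketitle

\section{Introduction}

A group $G$ is of type $\mathrm{F}_m$ if it has a classifying space with finite $m$-skeleton, and its \emph{finiteness length} $\phi(G)$ is the supremum of all such $m\geq 0$. Thus $\phi(G)\geq 1$ means that $G$ is finitely generated, and $\phi(G)\geq 2$ that it is finitely presented.

All rings below are commutative with unity, and $R$ is such a ring. We call a group scheme \emph{classical} if it is $\GL_n$ with $n\geq 2$ or a universal Chevalley--Demazure group scheme. We shall compare groups with
\[
\BR=\left(\begin{smallmatrix} * & * \\ 0 & * \end{smallmatrix}\right)\leq \SL_2(R),
\]
and we write $\Aff=\left(\begin{smallmatrix} * & * \\ 0 & 1 \end{smallmatrix}\right)$ and $\Aff_-=\left(\begin{smallmatrix} 1 & * \\ 0 & * \end{smallmatrix}\right)$ for the two affine subgroups of $\GL_2$. \emph{Abels' group} $\mbA_n(R)$ consists of the upper triangular matrices $g\in\GL_n(R)$ with $g_{11}=g_{nn}=1$.

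Our aim is to give elementary proofs of both main theorems of Santos Rego's paper~\cite{SR}.

\begin{thm}\label{thm:bound}
Let $\mcG$ be classical, $\Aff$ or $\Aff_-$. Let $\mcH$ be a split maximal torus of $\mcG$ and $\mfX$ a root subgroup relative to $\mcH$, so that $\mfX\rtimes\mcH=\mcG$ in the affine cases. If there is a split epimorphism from a group $G$ onto $\mfX(R)\rtimes\mcH(R)$, then $\phi(G)\leq\phi(\BR)$.
\end{thm}

\begin{thm}\label{thm:abels}
One has $\phi(\mbA_n(R))=0$ for all $n\geq 2$ unless $R$ is a finitely generated ring. For a finitely generated ring $R$ we have:
\begin{enumerate}
\item\label{a2} $\phi(\mbA_2(R))>0$ exactly when $(R,+)$ is finitely generated, and then $\phi(\mbA_n(R))=\phi(\BR)=\infty$ for every $n\geq 2$.
\item\label{a3} If $(R,+)$ is not finitely generated, then $\phi(\mbA_3(R))=\min\{1,\phi(\BR)\}$.
\item\label{an} If $(R,+)$ is not finitely generated and $n\geq 4$, then
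\[
\min\{2,\phi(\BR)\}\leq\phi(\mbA_n(R))\leq\phi(\BR).
\]
\end{enumerate}
\end{thm}

Sections~\ref{intro1} and~\ref{intro2} describe the earlier proofs and what replaces them. Section~\ref{prelim} lists the general facts we need. Section~\ref{sec:bound} contains the proof of Theorem~\ref{thm:bound}, and Section~\ref{sec:abels} that of Theorem~\ref{thm:abels}.

\subsection{Theorem~\ref{thm:bound} -- one character}\label{intro1}
Theorem~\ref{thm:bound} was designed to extend to arbitrary rings an inequality from Bux's work on $S$-arithmetic Borel groups~\cite{Bux}. The proof in~\cite[Section~3]{SR} reduces to eight root systems of small rank and treats these using explicit matrix representations. We use only that a root is a non-trivial character of the torus. A change of coordinates turns it into a power of the first coordinate. The commensurability argument given in~\cite{SR} for $\BR$ and $\Aff(R)$ then applies to all cases at once.

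\subsection{Theorem~\ref{thm:abels} -- Abels' groups}\label{intro2}
Abels~\cite{Abels} proved that $\mbA_4(\Z[1/p])$ is finitely presented. Holz~\cite{Holz} treated all $n\geq 4$ over the same ring, and Cornulier and Tessera~\cite{CT} treated $\mbA_4(\mathbb{F}_p[t,t^{-1},(t-1)^{-1}])$. The criterion for finite presentability over a general ring was first found by Strebel, in unpublished notes. See~\cite[Section~1.2]{SR} for this history and further examples.

The core of Theorem~\ref{thm:abels} is that $\mbA_n(R)$ is finitely presented if $n\geq 4$ and $\BR$ is finitely presented. In~\cite{SR} this is deduced from Brown's criterion, applied to a coset complex. The stabilizers are handled by Bieri--Strebel theory~\cite{BS80} and the 1-2-3 theorem. Simple connectivity comes from results of Holz and Tits together with a long commutator computation, and $n=4$ needs a different complex.

Our proof has two steps, the same for all $n\geq 4$. Consider the usual commutator relations between elementary matrices, omitting all those that involve the corner $(1,n)$.
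\begin{itemize}
\item The two parameters in each remaining relation can be rescaled \emph{independently} by diagonal matrices. Hence finitely many of these relations imply all of them (Proposition~\ref{pps:fp}).
\item The omitted relations follow by conjugating one relation by one generator (Proposition~\ref{pps:corner}).
\end{itemize}
For $n=3$ we replace $\Sigma$-invariants by a single discrete valuation.

Several ingredients have precedents. Diagonal matrices are used to cut down relations in Abels' example and, for parabolic subgroups of Chevalley groups, in~\cite{SRpar}. Showing that a commutator is central by rewriting it through another index is a familiar device for Steinberg groups. For $n=4$ it appears in~\cite{CT}, along with the commuting subgroups used in Proposition~\ref{pps:corner}; there and in~\cite{SR} the rewriting rests on Hall's identity, which we do not need. Lemma~\ref{lem:hnn} is due to Bieri and Strebel~\cite{BS78}. Finally, we have not seen Strebel's notes. According to~\cite[Section~4.2.1]{SR}, they construct an explicit presentation, by methods similar to the commutator computation in that paper. They may therefore overlap with Section~\ref{sec:presentation}.

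\section{Preliminaries and Notation}\label{prelim}

We set $[x,y]=xyx^{-1}y^{-1}$. The group of upper unitriangular matrices is denoted by $\mbU_n(R)$ and its elementary matrices by $e_{ij}(r)$, where $i<j$ and $r\in R$. They are additive in $r$ and satisfy
\begin{equation}\label{eq:matrix}
[e_{ij}(r),e_{kl}(s)]=1\quad (j\neq k,\ i\neq l),\qquad [e_{ij}(r),e_{jl}(s)]=e_{il}(rs).
\end{equation}
Conjugation by $\Diag(d_1,\ldots,d_n)$ sends $e_{ij}(r)$ to $e_{ij}(d_id_j^{-1}r)$.

We shall twice use the following remark. If the commutators of a set of generators of a group $K$ are central, then $K/Z(K)$ is abelian, and so the commutator map of $K$ is a homomorphism in each variable.

For a subgroup $Q\leq R^\times$ put $\Aff(R,Q)=R\rtimes Q$, with $Q$ acting by multiplication. Then $\Aff(R)=\Aff(R,R^\times)$. If $\Aff(R,Q)$ is finitely generated, then
\begin{equation}\label{eq:fg}
\begin{gathered}
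Q\text{ is finitely generated, and}\\
QS\text{ generates }(R,+)\text{ for some finite }S\subseteq R.
\end{gathered}
\end{equation}
Indeed, take for $S$ the $R$-components of a finite generating set. In particular, $R$ is then a finitely generated ring.

The next facts are standard. See~\cite[Section~7.2]{Geo} for (\ref{index}) and (\ref{poly}), \cite[Theorem~8]{Alonso} for (\ref{retract}), and~\cite[Chapter~2]{Segal} for (\ref{malcev}).

\begin{lem}\label{lem:standard}\leavevmode
\begin{enumerate}
\item\label{index} If $H$ has finite index in $G$, then $\phi(H)=\phi(G)$.
\item\label{retract} If $H$ is a retract of $G$, then $\phi(G)\leq\phi(H)$.
\item\label{poly} Polycyclic groups have infinite finiteness length.
\item\label{malcev} \emph{(Mal'cev)} A soluble group of automorphisms of a finitely generated abelian group is polycyclic.
\end{enumerate}
\end{lem}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:bound}

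For $d\geq 1$ let $M_d$ be the semi-direct product $R\rtimes R^\times$ in which $u$ acts as multiplication by $u^d$. Note that $M_1\cong\Aff(R)$ and $M_2\cong\BR$.

\begin{lem}\label{lem:Md}
The value $\phi(M_d)$ does not depend on $d$. In particular, $\phi(\Aff(R))=\phi(\BR)$.
\end{lem}

\begin{proof}
If $R^\times$ is not finitely generated, then neither is any $M_d$. Otherwise choose a torsion-free subgroup $P\leq R^\times$ of finite index. The map $(r,u)\mapsto(r,u^d)$ is an isomorphism from the subgroup $R\rtimes P$ of $M_d$ onto the subgroup $R\rtimes\{u^d\mid u\in P\}$ of $M_1$. Both have finite index, so $\phi(M_d)=\phi(M_1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The torus $\mcH$ acts on $\mfX\cong\mathbb{G}_a$ through a non-zero element $\alpha$ of its character lattice. Choose a basis $\varepsilon_1,\ldots,\varepsilon_k$ of this lattice with $\alpha=d\varepsilon_1$ for some $d\geq 1$. The basis identifies $\mcH(R)$ with $(R^\times)^k$, and gives
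\[
\mfX(R)\rtimes\mcH(R)\cong M_d\times(R^\times)^{k-1}.
\]
Hence $M_d$ is a retract of $G$, and $\phi(G)\leq\phi(M_d)=\phi(\BR)$.
\end{proof}

\section{The Finiteness Lengths of Abels' Groups}\label{sec:abels}

It costs nothing to work, as Strebel did, with diagonal entries in an arbitrary subgroup $Q\leq R^\times$. For $n\geq 3$ put
\[
\mbA_n(R,Q)=\mbU_n(R)\rtimes T,\qquad T=\{\Diag(1,d_2,\ldots,d_{n-1},1)\mid d_i\in Q\}.
\]
Passing to the lower right $2\times 2$ block retracts $\mbA_n(R,Q)$ onto $\Aff(R,Q)$. We deal with $n\geq 4$ in Section~\ref{sec:presentation} and with $n=3$ in Section~\ref{sec:three}, and assemble Theorem~\ref{thm:abels} in Section~\ref{sec:proof}.

\subsection{A presentation without the corner}\label{sec:presentation}
Let $I$ be the set of positions $(i,j)\neq(1,n)$ with $1\leq i<j\leq n$. Define $\chi_{ij}\colon T\to Q$ by $\chi_{ij}(d)=d_id_j^{-1}$. For $(i,j)\in I$ this is a split epimorphism, because one of $d_i,d_j$ can be chosen freely.

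\begin{lem}\label{lem:indep}
Let $(i,j),(k,l)\in I$ be distinct and not a pair of the form $\{(1,m),(m,n)\}$. Then $(\chi_{ij},\chi_{kl})\colon T\to Q\times Q$ is onto.
\end{lem}

\begin{proof}
Regard positions as edges on the vertex set $\{1,\ldots,n\}$, with $1$ and $n$ identified. The two given edges are neither loops nor parallel, so they form a forest. We can therefore label the vertices by elements of $Q$ with any prescribed ratios along these two edges. Dividing all labels by that of the vertex $1=n$ gives the required element of $T$.
\end{proof}

For each $(i,j)\in I$ take a copy $X_{ij}=\{x_{ij}(r)\mid r\in R\}$ of $(R,+)$, and let $F$ be the free product of these groups. Let $N$ be the quotient of $F$ by the following relations, for all $r,s\in R$:
\begin{align}
[x_{ij}(r),x_{kl}(s)]&=1 && \text{for distinct }(i,j),(k,l)\in I,\ j\neq k,\ i\neq l,\label{eq:C}\\
[x_{ij}(r),x_{jl}(s)]&=x_{il}(rs) && \text{for }i<j<l,\ (i,l)\neq(1,n).\label{eq:S}
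\end{align}
We keep the names $X_{ij}$ and $x_{ij}(r)$ in quotients. The group $T$ acts on $F$ and on $N$ by $d\cdot x_{ij}(r)=x_{ij}(\chi_{ij}(d)r)$. By~\eqref{eq:matrix} there is a $T$-equivariant homomorphism
\[
\pi\colon N\to\mbU_n(R),\qquad x_{ij}(r)\mapsto e_{ij}(r).
\]

\begin{pps}\label{pps:fp}
If $\Aff(R,Q)$ is finitely presented, then so is $N\rtimes T$.
\end{pps}

\begin{proof}
Choose $S$ as in~\eqref{eq:fg}. The abelian group $T$ is finitely generated, so each group
\[
X_{ij}\rtimes T\cong\Aff(R,Q)\times\ker\chi_{ij}
\]
is finitely presented. Hence so is their free product amalgamated along $T$, which is $F\rtimes T$. Let $\Gamma$ be the quotient of $F\rtimes T$ by the finitely many instances of~\eqref{eq:C} and~\eqref{eq:S} with $r,s\in S$. It suffices to show that all instances hold in $\Gamma$, for then $\Gamma=N\rtimes T$.

Conjugation by $d\in T$ turns an instance of either relation into another one, multiplying $r$ and $s$ by the values at $d$ of the two characters belonging to the left-hand side. A pair $\{(1,m),(m,n)\}$ never occurs there. By Lemma~\ref{lem:indep}, both relations thus hold in $\Gamma$ for all $r,s\in QS$. As $QS$ generates $(R,+)$, this already gives~\eqref{eq:C} for all $r,s\in R$.

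Now~\eqref{eq:C} shows that $X_{il}$ is central in $\langle X_{ij},X_{jl},X_{il}\rangle$. The generators of this group with parameters in $QS$ have their commutators in $X_{il}$. So both sides of~\eqref{eq:S} are additive in $r$ and in $s$. They agree for $r,s\in QS$, hence always.
\end{proof}

\begin{pps}\label{pps:corner}
For $n\geq 4$ the map $\pi$ is an isomorphism. Consequently, $N\rtimes T\cong\mbA_n(R,Q)$.
\end{pps}

\begin{proof}
For $1<i<n$ write
\[
a_i(r)=x_{1i}(r),\qquad b_i(r)=x_{in}(r),\qquad c_i(r,s)=[a_i(r),b_i(s)],
\]
and let $G_i=\langle X_{1i},X_{in}\rangle\leq N$. There are at least two groups $G_i$, and by~\eqref{eq:C} any two of them commute elementwise.

Let $1<i<j<n$ and $g=x_{ij}(s)$. Relation~\eqref{eq:S} gives
\[
g\,a_i(r)\,g^{-1}=a_i(r)a_j(-rs),\qquad g\,b_j(t)\,g^{-1}=b_i(st)b_j(t).
\]
Conjugate the relation $[a_i(r),b_j(t)]=1$ by $g$. Since $G_i$ and $G_j$ commute, the result is
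\begin{equation}\label{eq:key}
1=[a_i(r)a_j(-rs),\,b_i(st)b_j(t)]=c_i(r,st)\,c_j(-rs,t).
\end{equation}

Taking $s=1$, we see that every element $c_k(r,t)$ lies in two different groups $G_m$. It therefore commutes with all the $G_m$, including $G_k$. So each $c_k$ is additive in both variables, and~\eqref{eq:key} becomes
\[
c_i(r,st)=c_j(rs,t).
\]
The case $s=1$ says that $c_k$ does not depend on $k$. The case $t=1$ then says that $c_k(r,s)=x_{1n}(rs)$, where we define $x_{1n}(r)=c_2(r,1)$. This element is additive in $r$. It commutes with all the $G_m$, and also with each $g$ as above, because $g$ commutes with $b_i(1)$ and so
\[
g\,x_{1n}(r)\,g^{-1}=[a_i(r)a_j(-rs),\,b_i(1)]=c_i(r,1)=x_{1n}(r).
\]
Thus $x_{1n}(r)$ is central in $N$. We conclude that the $x_{ij}(r)$, now for all $i<j$, satisfy the relations~\eqref{eq:matrix} and are mapped by $\pi$ to the $e_{ij}(r)$.

By these relations, the column group $C_m=\langle x_{im}(r)\mid i<m,\ r\in R\rangle$ is abelian and is normalized by $C_2,\ldots,C_{m-1}$. Hence $N=C_nC_{n-1}\cdots C_2$, and every element of $N$ has the form
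\[
\prod_{i<n}x_{in}(r_{in})\ \prod_{i<n-1}x_{i,n-1}(r_{i,n-1})\ \cdots\ x_{12}(r_{12}).
\]
The image of this product under $\pi$ is the unitriangular matrix with entries $r_{ij}$. So $\pi$ is bijective.
\end{proof}

\subsection{The case \texorpdfstring{$n=3$}{n=3}}\label{sec:three}
We need the following special case of~\cite[Theorem~A]{BS78}, and include its well-known short proof; compare~\cite{BM}.

\begin{lem}[Bieri--Strebel]\label{lem:hnn}
Let $G=L\rtimes\langle t\rangle$ be finitely presented and soluble, with $t$ of infinite order. Then there is a finitely generated subgroup $B\leq L$ such that $G=\langle B,t\rangle$ and either $tBt^{-1}\subseteq B$ or $t^{-1}Bt\subseteq B$.
\end{lem}

\begin{proof}
Take a finite presentation of $G$ whose generators are $t$ and some elements $y_i\in L$. The relators have exponent sum zero in $t$. So for some $m\geq 1$ they are all conjugate to words in the $t^jy_it^{-j}$ with $0\leq j\leq m$. Let $B\leq L$ be generated by these elements, let $B_0$ be generated by those with $j<m$, and put $B_1=tB_0t^{-1}\leq B$. The HNN extension of $B$ with stable letter $t$ conjugating $B_0$ to $B_1$ maps onto $G$ and satisfies its defining relations, so it is $G$. If there were $x\in B\setminus B_0$ and $y\in B\setminus B_1$, then $t$ and $ytx$ would generate a free group of rank two, by Britton's lemma. Hence $B=B_0$ or $B=B_1$.
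\end{proof}

\begin{pps}\label{pps:three}
If $\mbA_3(R,Q)$ is finitely presented, then $(R,+)$ is finitely generated.
\end{pps}

\begin{proof}
Suppose that $G=\mbA_3(R,Q)$ is finitely presented but $(R,+)$ is not finitely generated. Since $G$ maps onto $\Aff(R,Q)$, condition~\eqref{eq:fg} holds. It follows that some $w\in Q$ is not integral over $\Z$.

We first find a valuation that detects $w$. The values at $w$ of monic integer polynomials form a multiplicative set not containing $0$. Choose a prime ideal $\mathfrak{p}$ disjoint from this set, and let $K$ be the fraction field of $R/\mathfrak{p}$, a finitely generated field. The image $\bar w\in K$ is not integral over $\Z$. So it is either transcendental over the prime field or an algebraic number that is not an algebraic integer. In both cases the subfield generated by $\bar w$ has a discrete valuation that is negative on $\bar w$. Up to scaling, discrete valuations extend to discrete valuations of finitely generated field extensions~\cite[Chapter~VI, \S\S8, 10]{Bourbaki}. Composing with $R\to K$, we obtain $v\colon R\to\Z\cup\{\infty\}$ with $v(Q)\neq\{0\}$.

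Choose $u\in Q$ such that $v(u)>0$ generates $v(Q)$. Apply Lemma~\ref{lem:hnn} with $t=\Diag(1,u,1)$ and $L=\{g\in G\mid v(g_{22})=0\}$, and let $B$ be the resulting subgroup. As $B\leq L$ is finitely generated, the formulae
\[
(gh)_{12}=h_{12}+g_{12}h_{22},\qquad (gh)_{23}=g_{22}h_{23}+g_{23}
\]
show that $v(g_{12})$ and $v(g_{23})$ are bounded below on $B$.

Suppose $tBt^{-1}\subseteq B$. Conjugation by $t$ lowers $v(g_{12})$ by $v(u)$, so $v(g_{12})=\infty$ for all $g\in B$. Then $B$ and $t$ lie in the proper subgroup $\{g\in G\mid g_{12}\in\mathfrak{p}\}$, contradicting $G=\langle B,t\rangle$. If instead $t^{-1}Bt\subseteq B$, the same argument applies to $g_{23}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abels}}\label{sec:proof}
Take $Q=R^\times$. For $n\geq 3$, the retraction onto $\Aff(R)$ and Lemma~\ref{lem:Md} give
\begin{equation}\label{eq:upper}
\phi(\mbA_n(R))\leq\phi(\Aff(R))=\phi(\BR).
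\end{equation}
If $\mbA_n(R)$ is finitely generated, then $R$ is a finitely generated ring. This follows from~\eqref{eq:upper} and~\eqref{eq:fg} when $n\geq 3$, and from $\mbA_2(R)\cong(R,+)$ when $n=2$. The opening assertion is proved, as is the equivalence in~(\ref{a2}).

If $(R,+)$ is finitely generated, then so is $R^\times\leq\operatorname{Aut}(R,+)$, by Lemma~\ref{lem:standard}(\ref{malcev}). The groups $\mbA_n(R)$ and $\BR$ are then polycyclic, which completes~(\ref{a2}).

Let $n\geq 3$ and suppose $\phi(\BR)\geq 1$. Then $\Aff(R)$ is finitely generated, and we may choose $S$ as in~\eqref{eq:fg}. The subgroup generated by $T$ and the $e_{ij}(s)$, for $(i,j)\in I$ and $s\in S$, contains every $e_{ij}(r)$ with $(i,j)\in I$. It also contains $e_{1n}(r)=[e_{12}(r),e_{2n}(1)]$, so it is all of $\mbA_n(R)$. Thus $\phi(\mbA_n(R))\geq 1$. Together with~\eqref{eq:upper} and Proposition~\ref{pps:three}, this proves~(\ref{a3}).

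Finally, let $n\geq 4$ and suppose $\phi(\BR)\geq 2$. Then $\Aff(R)$ is finitely presented, hence so is $\mbA_n(R)$ by Propositions~\ref{pps:fp} and~\ref{pps:corner}. With the previous paragraph and~\eqref{eq:upper}, this proves~(\ref{an}). \qed

\subsubsection{Remarks on the proof of Theorem~\ref{thm:abels}}
Propositions~\ref{pps:fp} and~\ref{pps:corner} also give Strebel's more general statement: for $n\geq 4$ and any $Q\leq R^\times$, the group $\mbA_n(R,Q)$ is finitely presented if and only if $\Aff(R,Q)$ is. They give an explicit presentation too. One amalgamates the groups $X_{ij}\rtimes T$ along $T$ and imposes~\eqref{eq:C} and~\eqref{eq:S} for $r,s\in S$.

Section~\ref{sec:three} was written so as to avoid the theory of~\cite{BS80}. A reader willing to quote that theory, as~\cite{SR} does, can replace the whole section by the following. Metabelian quotients of finitely presented soluble groups are finitely presented~\cite[Corollary~5.6]{BS80}. So if $\mbA_3(R,Q)$ is finitely presented, its central subgroup $\{e_{13}(r)\mid r\in R\}\cong(R,+)$ is the normal closure of a finite set, and is therefore finitely generated.

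\end{document}
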